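\documentclass[11pt]{article}
\usepackage{amssymb, amsfonts, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\cof{\operatorname{cof}}
\def\tr{\operatorname{tr}}
\def\id{\mathrm{id}}
\def\vol{\mathrm{vol}}
\def\ccc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\cll{\mathcal{L}}
\def\clo{\mathcal{O}}
\def\p{\partial}
\def\ud{\mathrm{d}}
\def\ep{\epsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Wonderful degenerations of Calabi-Yau 3-folds and special Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the SYZ conjecture for the wonderful degenerations of Calabi-Yau 3-folds introduced by Fei. On a compact manifold, every leaf of the limiting Lagrangian foliation is flat. If the leaves form a torus fibration, a polynomial rate of convergence makes it a smooth limit of special Lagrangian fibrations, and a rate better than linear makes its base a Monge-Amp\`ere manifold. Both thresholds are optimal. Every polarized maximal degeneration gives a wonderful degeneration that satisfies both conditions.
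\end{abstract}

\section{Introduction}

The SYZ conjecture \cite{SYZ}, as refined in \cite{GW,KS}, asks for special Lagrangian torus fibrations on degenerating Calabi-Yau manifolds, with a real Monge-Amp\`ere metric on the limiting base. Building on Hitchin's theory of 3-forms \cite{Hit00}, Fei \cite{Fei} approached it through \emph{wonderful degenerations}. These are families of Ricci-flat Calabi-Yau structures $\Omega_t$ on a fixed symplectic 6-manifold $(M,\omega)$ whose real parts $\varphi_t$ converge, on a dense open set, to an unstable 3-form $\varphi_0$ of generic type. Fei showed that $\varphi_0$ defines a Lagrangian foliation with Monge-Amp\`ere leaves and that torus leaves are flat. When the foliation is a torus fibration $\pi$, he equipped the base with an $L^2$-metric $g_B$. His results concern the limit alone. They produce no special Lagrangian submanifold for $t>0$, and they leave open whether $g_B$ solves the Monge-Amp\`ere equation.

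In this paper, we answer both questions by working with the whole family. Put $\ep=|\varphi_t|^2/4$, a constant that tends to zero with $t$. We measure rates by a tensor $\delta_t$, called the defect, which satisfies $|\delta_t|\leq C|\varphi_t-\varphi_0|$. Our results are the following.
\begin{enumerate}
\item If $M$ is compact, then \emph{all} leaves are flat. Nothing is assumed about the leaves or the rate (Theorem \ref{flat}).
\item If $|\delta_t|=o(\ep)$, then $g_B$ is Hessian and solves the real Monge-Amp\`ere equation (Theorem \ref{MA}).
\item If $|\delta_t|\leq\ep^\alpha$ for some $\alpha>0$, however small, then $\pi$ is a smooth limit of special Lagrangian fibrations for $(\omega,\Omega_t)$, and $\Omega_t$ is semi-flat to infinite order (Theorem \ref{SL}). This is our main result.
\item Every polarized maximal degeneration of Calabi-Yau 3-folds gives a wonderful degeneration to which all of the above applies (Theorem \ref{max}).
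\end{enumerate}
The rate conditions are sharp. The second result fails for $|\delta_t|=O(\ep)$, on every 3-fold that admits a maximal degeneration. In these examples $g_B$ is not Hessian, so \cite[Theorem 5.9]{Fei} needs an additional hypothesis. The third result fails for every rate that is slower than all powers of $\ep$. The examples showing this are noncompact. On a compact manifold we disprove it at the rate $1/|\log\ep|$, and we do not know the exact threshold in the compact case.

For polarized maximal degenerations, special Lagrangian fibrations on the generic region exist by the work of Li \cite{Li23,Li26} and Blum-Liu \cite{BL}. Their estimates are the input for Theorem \ref{max}, where our contribution is the symplectic trivialization. Our first three results use no algebraic structure. The construction in Section 4 deforms approximate solutions, as in \cite{McL,Zha,Li23}. In \cite{Zha,Li23} a rescaled neighborhood of a fiber converges to a flat $T^n\times\rr^n$. This need not happen here, and we use instead the averaging method of classical mechanics \cite{AKN}. Complex structures converging to a Lagrangian fibration, with a first order expansion in the parameter, were studied by Hattori and Yamashita \cite{HY}. In their setting a lower Ricci bound is equivalent to semi-flatness at leading order. Lagrangian fibrations of maximal degenerations for K\"ahler forms that are only asymptotically Ricci-flat are constructed in \cite{FP}.

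Section 2 writes a wonderful degeneration as a system of equations that stays regular at $\ep=0$. Section 3 treats the leaves and the base of the limit. Section 4 constructs the special Lagrangian fibrations, and Section 5 deals with maximal degenerations. The counterexamples are in Section 6.

\section{Local description of wonderful degenerations}

In this section, we recall the set-up of \cite{Fei} and derive the equations used in the rest of the paper.

Let $(M,\omega)$ be a connected symplectic 6-manifold, not necessarily compact. By a Ricci-flat Calabi-Yau structure we mean a holomorphic volume form $\Omega=\varphi+i\hat\varphi$ of constant norm for an $\omega$-compatible complex structure $J$. The expressions
\[K(\varphi)=\tfrac12|\varphi|^2J,\qquad F(\varphi)=|\varphi|^2\hat\varphi,\qquad Q(\varphi)=-|\varphi|^4,\]
in which the norm is that of the K\"ahler metric, are polynomial in $\varphi$. They are therefore defined for all primitive 3-forms \cite[Section 2]{Fei}.

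We sum over repeated indices and write $\omega=\ud x^j\wedge\ud y^j$ in Darboux coordinates. For a symmetric matrix $P$, set
\[\varphi_P=P_{jk}\,\ud x^k\wedge\iota_{\p/\p y^j}\ud y^{123},\qquad \ud y^{123}=\ud y^1\wedge\ud y^2\wedge\ud y^3.\]
The orbit of $\varphi_I$ under the symplectic group is denoted by $\clo_0^+$. One has $Q(\varphi_I)=0$ and $F(\varphi_I)=4\,\ud y^{123}$. Linear changes of $y$ and shears in $x$ show that $\clo_0^+$ contains $\pm\varphi_P+c\,\ud y^{123}$ for all $P>0$ and $c\in\rr$.

\begin{dfn}[\cite{Fei}]
A \emph{wonderful degeneration} is a family $\{\Omega_t\}_{t>0}$ of Ricci-flat Calabi-Yau structures on $(M,\omega)$ with the following property. As $t\to0$, the forms $\varphi_t=\re\Omega_t$ converge in $C^\infty_{\rm loc}$ on a dense open set $M^\circ$ to a form $\varphi_0$ with values in $\clo_0^+$.
\end{dfn}

The limit defines a Lagrangian foliation $\cll=\ker F(\varphi_0)$. Writing $K=K(\varphi_0)$, we have a metric $q=\omega(\cdot,K\cdot)$ on $TM^\circ/\cll$ and a metric $g_\cll=\omega(K^{-1}\cdot,\cdot)$ on $\cll$ \cite[Proposition 4.6]{Fei}. We denote the K\"ahler metric of $\Omega_t$ by $g_t$. The constant $\ep=|\varphi_t|^2/4$ tends to $0$ because $Q(\varphi_0)=0$.

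\begin{dfn}
The \emph{defect} is the section $\delta_t$ of $\cll^*\otimes\bigwedge^2T^*M^\circ$ given by $\delta_t(X)=\iota_XF(\varphi_t)$. We measure it in a fixed background metric. It is \emph{polynomially small} on an open set if for each compact subset there is $\alpha>0$ such that $\sup|\delta_t|\leq\ep^\alpha$ there for small $t$.
\end{dfn}

Since $F$ is polynomial, $|\delta_t|\leq C|\varphi_t-\varphi_0|$ on compact sets.

The following conventions hold throughout. An object depending on $t$ need only be defined on each given compact set for $t$ small enough. Convergence is in $C^\infty_{\rm loc}$ unless stated otherwise. A tensor is $O(r)$ if each of its $C^k$ norms on each compact set is at most a constant times $r$. It is $O(r^\infty)$ if it is $O(r^n)$ for all $n$. We write $\p_k=\p/\p x^k$, and $\p u$, $\p^2u$ for the gradient and Hessian of $u$ in $x$.

\begin{lemma}\label{local}
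Take Darboux coordinates in which the leaves are $\{y=\textrm{const}\}$ and $F(\varphi_0)$ is a positive multiple of $\ud y^{123}$. Then
\begin{equation}\label{form}
\Omega_t=\frac i\ep\Theta,\qquad\Theta=e^f\theta^1\wedge\theta^2\wedge\theta^3,\qquad\theta^j=\ud y^j-Z_{jk}\ud x^k,
\end{equation}
with $Z=A+i\ep H$ and $f=a+i\ep b$. Here $A,H$ are real symmetric matrices, $a,b$ are real functions, and
\[(A,H,a,b)\to(0,H_0,a_0,b_0),\qquad H_0>0.\]
On compact sets $|A|+\ep^2$ and $|\delta_t|+\ep^2$ are comparable. With $D_k=\p_k+A_{jk}\p_{y^j}$ and $E_k=H_{jk}\p_{y^j}$, we have
\begin{align}
D_kA_{jl}-D_lA_{jk}&=\ep^2(E_kH_{jl}-E_lH_{jk}),\label{eA}\\
D_kH_{jl}-D_lH_{jk}&=E_lA_{jk}-E_kA_{jl},\label{eH}\\
D_ka&=\ep^2E_kb-\p_{y^j}A_{jk},\label{ea}\\
D_kb&=-E_ka-\p_{y^j}H_{jk},\label{eb}\\
e^{2a}\det H&=1.\label{eR}
\end{align}
Finally, with upper indices denoting the inverse matrix,
\begin{equation}\label{metrics}
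g_t=\ep^{-1}H^{jk}\theta^j\bar\theta^k,\qquad q=2H_0^{jk}\ud y^j\ud y^k,\qquad g_\cll=\tfrac12(H_0)_{jk}\ud x^j\ud x^k,
\end{equation}
and $\varphi_0=\varphi_P-e^{a_0}b_0\,\ud y^{123}$ for $P=e^{a_0}H_0$.
\end{lemma}

\begin{proof}
The form $\Theta=-i\ep\Omega_t$ equals $\frac14F(\varphi_t)-i\ep\varphi_t$. Its coefficients thus have the shape $\beta+i\ep\beta'$ with $\beta,\beta'$ real and convergent. This shape is preserved by products, and also by inverses and logarithms when $\lim\beta>0$. The coefficient $e^f$ of $\ud y^{123}$ has a positive limit, and all other coefficients tend to zero. As $\Theta$ is decomposable, we get (\ref{form}) and the stated convergence.

Compatibility with $\omega$ means that $Z$ is symmetric with $H>0$, and it gives the formula for $g_t$. Hence $|\varphi_t|^2=4\ep e^{2a}\det H$. This proves (\ref{eR}), which forces $H_0>0$. The formulas for $q=\lim2\ep g_t$, for $g_\cll$ and for $\varphi_0=-\lim\ep^{-1}\im\Theta$ follow. The 2-form $\delta_t(\p_k)=4\re\iota_{\p_k}\Theta$ has norm at most $C(|A|+\ep^2)$, and its $\ud y\wedge\ud y$ coefficients are $-4e^aA_{jk}+O(\ep^2)$. This gives the comparison.

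The fields $V_k=D_k+i\ep E_k$ span $T^{0,1}$. Their brackets have no $\p_l$ components, so integrability says that they commute, that is, $V_kZ_{jl}=V_lZ_{jk}$. The Lie derivative of $\theta^j$ along $V_k$ is then $(\p_{y^m}Z_{jk})\theta^m$. That of $\Theta$ vanishes, so $V_kf=-\p_{y^j}Z_{jk}$. Taking real and imaginary parts gives (\ref{eA})--(\ref{eb}).
\end{proof}

\section{Geometry of the limit}

In this section, we show that being a limit of Calabi-Yau structures restricts both the leaves of $\cll$ and the space of leaves.

At $t=0$, equations (\ref{eH}), (\ref{ea}) and (\ref{eR}) say that $H_0$ is a Hessian in $x$ whose determinant is independent of $x$. This recovers the Monge-Amp\`ere structure of \cite[Theorem 5.3]{Fei}. By a formula going back to Calabi \cite{Cal}, see also the proof of \cite[Theorem 5.4]{Fei}, the scalar curvature of such a metric is
\begin{equation}\label{scal}
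\mathrm{Scal}\big((H_0)_{jk}\ud x^j\ud x^k\big)=\tfrac14|\p H_0|_{H_0}^2.
\end{equation}

\begin{thm}\label{flat}
For any wonderful degeneration on a compact manifold, $H_0$ is independent of $x$. Thus every leaf of $\cll$ is flat, and $q$ is invariant under holonomy. Every compact leaf has a saturated neighborhood that is finitely covered by a fibration with torus leaves.
\end{thm}

\begin{proof}
In the frame $e_k=D_k$, $e_{3+k}=\ep\,\p_{y^k}$, the metric $\ep^{-1}g_t$ has Gram matrix $\mathrm{diag}(H,H^{-1})$. By (\ref{eA}), the brackets are
\[[e_k,e_l]=\ep(E_kH_{jl}-E_lH_{jk})e_{3+j},\qquad[e_k,e_{3+l}]=-(\p_{y^l}A_{jk})e_{3+j},\]
and $[e_{3+k},e_{3+l}]=0$. So the structure functions tend to zero smoothly, while $e_k\to\p_k$ and $e_{3+k}\to0$. By Koszul's formula, the curvature components are universal polynomials in the Gram matrix, its inverse, the structure functions, and their derivatives along the frame. They therefore converge locally uniformly to those of the metric
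\[h_y=(H_0)_{jk}(x,y)\,\ud x^j\ud x^k+H_0^{jk}(x,y)\,\ud\eta^j\ud\eta^k\]
in the variables $(x,\eta)$, in which $y$ is a parameter.

Since $g_t$ is Ricci-flat and K\"ahler, Chern-Weil theory shows that $\int_M|\mathrm{Rm}(g_t)|^2\omega^3$ is a universal multiple of $c_2(M,\omega)\cdot[\omega]$. This number does not depend on $t$. Hence
\[\int_M|\mathrm{Rm}(\ep^{-1}g_t)|^2\omega^3=\ep^2\int_M|\mathrm{Rm}(g_t)|^2\omega^3\to0,\]
and every $h_y$ is flat. The slice $\{\eta=0\}$ is the fixed set of the isometry $\eta\mapsto-\eta$, so it is totally geodesic and flat. Now (\ref{scal}) gives $\p H_0=0$, and the claims about $g_\cll$ and $q$ follow from (\ref{metrics}).

The holonomy of a compact leaf $L$ consists of germs of isometries of $q$, so it is isomorphic to its linearization. Under $TM/\cll\cong T^*L$, the linearization is the holonomy of the connection for which the $\ud x^j$ are parallel. This is the Levi-Civita connection of $L$. By Bieberbach's theorem the group is finite and the corresponding cover of $L$ is a torus. The last claim now follows from Reeb's local stability theorem.
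\end{proof}

In particular, the structures with non-flat leaves in \cite[Example 5.6]{Fei} do not occur, even locally, in a degeneration of compact Calabi-Yau 3-folds.

For the rest of this section and in the next, $M$ may be noncompact. We assume that on some open set $W\subset M^\circ$ the leaves are the fibers of a torus fibration $\pi:W\to B$, with $B$ connected. We work in action-angle coordinates $(x,y)\in T^3\times U$, where $T^3=\rr^3/\zz^3$ and $U$ is a ball that is relatively compact in a larger chart. The average of $u$ over $T^3$ is $\<u\>$, and $\tilde u=u-\<u\>$ is its oscillating part.

The fibers are flat by \cite[Theorem 5.4]{Fei}, so $H_0$ and $a_0$ depend only on $y$ by (\ref{scal}) and (\ref{eR}). The metric $g_B$ is the $L^2$-product of the forms $\iota_{\p/\p y^j}\omega=-\ud x^j$ on the fibers $L_y$. By (\ref{eR}) and (\ref{metrics}),
\begin{equation}\label{gB}
\sqrt2\,g_B=P^{-1}=e^{a_0}\cof H_0,\qquad\det g_B=\vol(L_y)=2^{-3/2}e^{-a_0},
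\end{equation}
where $\cof$ denotes the cofactor matrix. On $B$, ``Hessian'' always refers to the action coordinates $y$. Up to sign these are the affine coordinates of \cite[Theorem 5.9]{Fei}.

\begin{lemma}\label{hess}
If $g_B$ is Hessian, then $\det g_B$ is constant.
\end{lemma}
\begin{proof}
At $t=0$, (\ref{eb}) reads $e^{a_0}\p_kb_0=-\p_{y^j}P_{jk}$. Averaging shows that $g_B^{-1}=\sqrt2P$ is divergence free. The cofactor matrix $(\det g_B)g_B^{-1}$ of a Hessian is also divergence free. Hence $g_B^{jk}\p_{y^j}\det g_B=0$.
\end{proof}

\begin{thm}\label{MA}
Suppose that $|\delta_t|/\ep\to0$ locally uniformly on $W$. Then $g_B$ is Hessian and its potentials solve the real Monge-Amp\`ere equation $\det g_B=\textrm{const}$. All fibers have the same volume, and $q$ is a constant multiple of $\pi^*g_B$.
\end{thm}

\begin{proof}
Integrating the closed form $\ud x^k\wedge\Theta$ along the fibers shows that $\<e^f(\cof Z)_{jk}\>\ud y^j$ is closed. By Lemma \ref{local} and the hypothesis, $Z/\ep\to iH_0$ locally uniformly. So $-\ep^{-2}e^f\cof Z\to\sqrt2g_B$ locally uniformly. A uniform limit of closed forms is closed, so $(g_B)_{jk}\ud y^j$ is closed for each $k$. Thus $g_B$ is Hessian. The rest follows from Lemma \ref{hess}, (\ref{metrics}) and (\ref{gB}).
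\end{proof}

\begin{rmk}
In \cite[Theorem 5.9]{Fei}, $g_B$ is asserted to be Hessian whenever $\varphi_0$ and $F(\varphi_0)$ are closed. This is not correct. On $T^6$ take $P=\mathrm{diag}(p(y^2),1,1)$ with $p$ positive and nonconstant. Then $\varphi_P$ and $F(\varphi_P)=4p\,\ud y^{123}$ are closed, but $P^{-1}$ is not a Hessian. The step that fails is the closedness of the dual period forms. In the proof above it comes from the term of order $\ep^2$ in $\Theta$, which the limit does not retain.
\end{rmk}

\section{Special Lagrangian fibrations}

In this section, we deform $\pi$ into a special Lagrangian fibration for $(\omega,\Omega_t)$. A Lagrangian is called special if $\Omega_t$ has constant phase on it. The phase of $\Theta$ on a fiber of $\pi$ is that of $-e^f\det(A+i\ep H)$. It can oscillate by a definite amount once $A$ is of size $\ep$, so the fibers are not approximate solutions in general. We first remove this oscillation. No assumption on the rate is needed for that step.

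\begin{prop}\label{normal}
Put $\sigma=(\ep+\sup_{T^3\times U}|A|)^{1/2}$. There are exact symplectic embeddings $\Psi_t\to\id$ on $T^3\times U$ such that the data of $\Psi_t^*\Omega_t$ converge to $(0,H_0,a_0,b_0)$ and satisfy $\tilde A,\tilde H,\tilde a,\tilde b=O(\sigma^\infty)$.
\end{prop}

Here exact means that $y^j\ud x^j$ is preserved up to an exact form. For a closed ball $U'\subset U$ and $k\geq2$, we use the Banach algebra $\mathcal X_k=C^k(U',W^{k,2}(T^3))$ and the space
\[\mathcal Y_k=\{u\in C^k(U',W^{k+2,2}(T^3)):\<u\>=0\}.\]

\begin{proof}
All derivatives of $A$ are bounded, so interpolation gives $A=O(\sigma)$. Also $\ep\leq\sigma^2$. We shall use twice the following fact about a symmetric matrix function $Y$, in which $\Delta=\p_k\p_k$:
\begin{equation}\label{curl}
\p_kY_{jl}-\p_lY_{jk}=O(r)\quad\Longrightarrow\quad\tilde Y=\p^2(\Delta^{-1}\tr\tilde Y)+O(r).
\end{equation}
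Indeed, $\Delta Y_{jl}=\p_k\p_lY_{jk}+O(r)=\p_j\p_l\tr Y+O(r)$.

We show by induction on $n$ that, after $n$ Hamiltonian changes of coordinates converging to the identity,
\begin{equation}\label{ind}
A=O(\sigma),\qquad\tilde A=O(\sigma^{n+1}),\qquad\tilde H,\tilde a,\tilde b=O(\sigma^n).
\end{equation}
This holds for $n=0$. Assume it for some $n$.

\emph{Step 1: improving $H$, $a$ and $b$.} In (\ref{eA})--(\ref{eb}), keep the $x$-derivatives on the left and move all other terms to the right. The left sides have mean zero, so each right side equals its oscillating part. The oscillating part of a product $uv$ is $\<u\>\tilde v+\tilde u\<v\>+(\tilde u\tilde v)^\sim$. Every term on the right of (\ref{eH}) and (\ref{ea}) contains $A$, a derivative of $A$, or $\ep^2$. Hence
\[\p_kH_{jl}-\p_lH_{jk}=O(\sigma^{n+1}),\qquad\tilde a=O(\sigma^{n+1}).\]
By (\ref{curl}), $\tilde H=\p^2w+O(\sigma^{n+1})$ for some $w$. Differentiating (\ref{eR}) now gives
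\[H^{jl}\p_j\p_l(\p_mw)=O(\sigma^{n+1}).\]
The operator $u\mapsto(H^{jl}\p_j\p_lu)^\sim$ maps $\mathcal Y_k$ to the mean zero subspace of $\mathcal X_k$. It converges in norm to the isomorphism $H_0^{jl}(y)\p_j\p_l$, so its inverse is uniformly bounded. Therefore $\p w$ and $\tilde H$ are $O(\sigma^{n+1})$. Equation (\ref{eb}) then yields $\tilde b=O(\sigma^{n+1})$.

\emph{Step 2: improving $A$.} Each term on the right of (\ref{eA}) is quadratic in $A$ or contains $\ep^2$. So $\p_kA_{jl}-\p_lA_{jk}=O(\sigma^{n+2})$, and (\ref{curl}) gives
\[\tilde A=\p^2S+O(\sigma^{n+2}),\qquad S=\Delta^{-1}\tr\tilde A=O(\sigma^{n+1}).\]
Let $\Phi(x,y)=(x',y')$ be the time one map of $\dot x=-\p_yS$, $\dot y=\p_xS$. Then $x'=x+O(\sigma^{n+1})$ and $y'=y+\p S+O(\sigma^{2n+2})$. The data of the pullback by $\Phi$ are
\[Z'=R^{-1}\big((Z\circ\Phi)\,\p_xx'-\p_xy'\big),\qquad f'=f\circ\Phi+\log\det R,\]
where $R=\p_yy'-(Z\circ\Phi)\,\p_yx'$. We have $\re R=I+O(\sigma^{n+1})$ and, crucially, $\im R=O(\ep\sigma^{n+1})$. Since $Z=O(\sigma)$, it follows that
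\[A'=A-\p^2S+O(\sigma^{n+2}),\qquad(H',a',b')=(H,a,b)+O(\sigma^{n+1}).\]
The new data have the same limits, solve (\ref{eA})--(\ref{eR}), and satisfy (\ref{ind}) with $n+1$ in place of $n$.

Finally, let $\Psi_t$ be the composition of the first $n(t)$ of these maps, where $n(t)\to\infty$ slowly. To be precise, fix a compact exhaustion. We use stage $n$ only for those $t$ for which, in $C^n$ on the $n$-th compact set, the oscillating parts are at most $\sigma^{n-1}$ and the map and the data are within $1/n$ of their limits.
\end{proof}

\begin{thm}\label{SL}
Suppose that the defect is polynomially small on $W$, and let $B'\subset B$ be open and relatively compact. Then the following hold for small $t$.
\begin{enumerate}
\item There are open sets $W_t\subset W$ and torus fibrations $\pi_t:W_t\to B'$, special Lagrangian for $(\omega,\Omega_t)$, that converge smoothly to $\pi$.
\item In each action-angle chart over $B'$ there are symplectic embeddings $\Psi_t\to\id$ with $\pi_t\circ\Psi_t=\pi$, such that $\Psi_t^*\Omega_t$ is $T^3$-invariant up to $O(\ep^\infty)$.
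\item The $L^2$-metric $G_t$ on the base of $\pi_t$ is Hessian and satisfies $\det G_t=C_t(1+O(\ep^\infty))$ for constants $C_t>0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the equation and uniqueness.} For a real symmetric matrix $Y$, the matrix $Z-Y$ has imaginary part $\ep H>0$. So $|(Z-Y)^{-1}|\leq C/\ep$. Fix a branch of $\log\det$ on the convex set of symmetric matrices with positive imaginary part, and put
\[\vartheta(x,y,Y)=\im\big(f+\log\det(Z-Y)\big).\]
Each derivative of $\vartheta$ is bounded by a power of $1/\ep$. On the Lagrangian graph $y=p+\p u(x)$, where $p\in U$ and $u$ is a function on $T^3$, the form $\Theta$ restricts to $-e^f\det(Z-\p^2u)\,\ud x^{123}$. The graph is therefore special exactly when
\begin{equation}\label{SLeq}
\vartheta(x,p+\p u,\p^2u)\quad\textrm{is independent of }x.
\end{equation}
This equation is elliptic, because
\begin{equation}\label{ell}
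\frac{\p\vartheta}{\p Y}=-\im(Z-Y)^{-1}=\ep\,(Z-Y)^{-1}H\,(\bar Z-Y)^{-1}>0.
\end{equation}
The difference of two solutions with the same $p$ solves a linear elliptic equation with constant right side and no zeroth order term. It is constant by the strong maximum principle. Thus each $p$ has at most one special graph.

\emph{Step 2: existence in a chart.} We pass to the coordinates of Proposition \ref{normal}. By hypothesis and Lemma \ref{local}, $\sigma$ is bounded by a positive power of $\ep$. So all oscillating parts are $O(\ep^\infty)$. The period $c_t=\<e^f\det Z\>$ is independent of $y$ by Stokes' theorem, and $|e^f\det Z|\geq\ep^3/C$. Hence
\begin{equation}\label{period}
e^f\det Z=c_t(1+O(\ep^\infty)),\qquad\vartheta(x,y,0)=\vartheta_t+O(\ep^\infty)
\end{equation}
for a constant $\vartheta_t$.

Let $\Gamma(p)$ be the average of $-\im Z^{-1}$ over $\{y=p\}$, and let $\mathcal P=\Gamma_{jl}(p)\p_j\p_l$. Since $Z$ is bounded, (\ref{ell}) gives $\Gamma\geq\ep/C$. Regard $u$ as a function of $(x,p)$ and write
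\[\vartheta(x,p+\p u,\p^2u)=\vartheta_t+\mathcal Pu+\mathcal R(u).\]
Then $\mathcal R(u)$ is a smooth function of $(x,p,\p u,\p^2u)$. At $u=0$, this function and its first derivatives in the last two arguments are $O(\ep^\infty)$. Each of its higher derivatives is bounded by a power of $1/\ep$.

Fix $k$ and $U'$. By Fourier series and Taylor's formula, there are $m\geq1$ and $\nu=O(\ep^\infty)$ such that, for small $t$,
\[\|\mathcal P^{-1}\|\leq\ep^{-m},\qquad\|\mathcal R(0)\|\leq\nu,\]
\[\|\mathcal R(u)-\mathcal R(u')\|\leq\big(\nu+\ep^{-m}(\|u\|+\|u'\|)\big)\|u-u'\|.\]
Here $u,u'$ lie in the ball of radius $\ep$ in $\mathcal Y_k$, the values of $\mathcal R$ are measured in $\mathcal X_k$, and $\mathcal P^{-1}$ maps the mean zero part of $\mathcal X_k$ to $\mathcal Y_k$. For any $n>2m$ and small $t$, the map $u\mapsto-\mathcal P^{-1}(\mathcal R(u))^\sim$ is therefore a contraction of the ball of radius $\ep^n$. Its fixed point solves (\ref{SLeq}).

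By Step 1 the solution does not depend on $k$, $n$ or $U'$. So $u=O(\ep^\infty)$. The linearization of (\ref{SLeq}) at $u$ is invertible modulo constants, again by the maximum principle. Elliptic regularity and the implicit function theorem then show that $u$ is smooth in $(x,p)$.

The assignment $(x+\p_pu,p)\mapsto(x,p+\p_xu)$ defines an exact symplectic embedding equal to $\id+O(\ep^\infty)$. It takes the fibers to the special graphs. Composing it with the map of Proposition \ref{normal} gives an exact embedding $\Psi_t\to\id$ with the invariance property in (2).

\emph{Step 3: gluing.} The torus $\Psi_t(L_p)$ converges smoothly to $L_p$, and any primitive of $\omega$ near $L_p$ has the same periods on both. Hence it is a graph $y=p+\p u$ in every action-angle chart containing $p$. By Step 1 it does not depend on the chart used to construct it. Cover $\overline{B'}$ by finitely many charts and let $\pi_t$ send this torus to $p$. Tori over nearby points are disjoint because they come from one embedding. Tori over distant points are disjoint because they are close to the fibers. This proves (1) and (2).

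\emph{Step 4: the base.} The metric $G_t$ is Hessian by Hitchin's theorem \cite{Hit97}. After pulling back by $\Psi_t$, the fibers carry the metric $\gamma=\ep^{-1}ZH^{-1}\bar Z$, and $G_t=\<\sqrt{\det\gamma}\,\gamma^{-1}\>$. We have $\tilde\gamma=O(\ep^\infty)$, and $\gamma^{\pm1}$ are bounded by powers of $1/\ep$. By (\ref{eR}), $\det\gamma=\ep^{-3}|e^f\det Z|^2$. So (\ref{period}) gives $\det G_t=\ep^{-3/2}|c_t|(1+O(\ep^\infty))$.
\end{proof}

\begin{rmk}
The fibers in Theorem \ref{SL} need not be small. If $Z=(\ep^\alpha+i\ep)I$ with $0<\alpha<\frac12$, their $g_t$-diameter grows like $\ep^{\alpha-1/2}$, while the distance between two given fibers tends to zero.
\end{rmk}

\section{Maximal degenerations}

The wonderful degenerations constructed in \cite{Fei} live on $T^6$ and $K3\times T^2$. In this section, we show that every polarized maximal degeneration provides one.

Let $X_t$ be an algebraic maximal degeneration of Calabi-Yau 3-folds polarized by a line bundle $\mathcal A$, in the sense of \cite{Li23}. Thus the essential skeleton has dimension 3 and, after a finite base change, there is a semistable snc model. We take $t\in(0,t_0]$ real. Let $\omega_t\in c_1(\mathcal A)$ be the Ricci-flat K\"ahler form.

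Each 3-dimensional face $\mathsf F$ of the skeleton corresponds to a point of the model with local coordinates satisfying $z_0z_1z_2z_3=t$. For $j=1,2,3$ put
\[\zeta^j=\frac{\log z_j}{\log t}=v^j-i\kappa x^j,\qquad\kappa=\frac{2\pi}{|\log t|},\qquad x\in T^3.\]
We view $v$ as a point of $\mathsf F$. Give $\mathcal A|_{X_t}$ a Hermitian metric with curvature form $\omega_t$. Write $e^{-|\log t|\phi_t}$ for the norm of a local frame of an extension of $\mathcal A$ to the model. We use the following known facts.
\begin{enumerate}
\item[(a)] Suitably normalized, the holomorphic volume form is $u_{\mathsf F}\bigwedge_{j=1}^3\ud\log z_j$ with $u_{\mathsf F}$ holomorphic. The residues $u_{\mathsf F}(0)$ are nonzero and agree up to sign, by the residue theorem on the curves joining adjacent points. The normalized volume measures converge to a Lebesgue probability measure on the 3-dimensional faces. See \cite{BJ}, in particular Theorem 7.1 and its proof, and \cite[Section 3.1]{Li23}.
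\item[(b)] The interior of each $\mathsf F$ has an open subset $R_{\mathsf F}$ of full measure carrying a smooth function $\phi_0$, whose Hessian is positive definite with constant determinant. After adding constants, $\phi_t\to\phi_0(v)$ with all derivatives in $(\re\zeta,\im\zeta)$, uniformly for $v$ in compact subsets of $R_{\mathsf F}$. This is the theorem of Li \cite[Section 4]{Li23}, \cite[Sections 1 and 2.7]{Li26}, whose algebraic hypothesis is proved in \cite{BL}.
\end{enumerate}

\begin{thm}\label{max}
Let $(M,\omega)=(X_{t_0},\omega_{t_0})$. There are symplectomorphisms $\Phi_t:(M,\omega)\to(X_t,\omega_t)$ and holomorphic volume forms $\Omega_t$ on $X_t$, smooth in $t$, such that $\{\Phi_t^*\Omega_t\}$ is a wonderful degeneration. The set $M^\circ$ has full volume, $\cll$ is a torus fibration over $B=\coprod R_{\mathsf F}$, and $\delta_t=O(\ep^\infty)$.
\end{thm}

\begin{proof}
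\emph{Step 1: local models.} In the given frame, rescaled to unit length, the Chern connection is described by the primitive
\[\lambda_t=\frac i\kappa(\bar\p_\zeta-\p_\zeta)\phi_t=-\frac{\p\phi_t}{\p v^j}\ud x^j+\kappa^{-2}\frac{\p\phi_t}{\p x^j}\ud v^j\]
of $\omega_t$. By (b), each $x$-derivative of $\phi_t$ gains a factor $\kappa$. The Poincar\'e inequality on $T^3$ then gives $\tilde\phi_t=O(\kappa^\infty)$. Hence $\lambda_t=-\nabla\<\phi_t\>\cdot\ud x+O(\kappa^\infty)$.

On $T^3\times B$ put $y=\nabla\phi_0$ and $\lambda_0=-y^j\ud x^j$. The $y^j$ are local coordinates on $B$. Let $v_t$ be the map on $B$, converging to the identity, that solves $\nabla\<\phi_t\>\circ v_t=y$. Locally $v_t=\nabla\rho_t(y)$, where $\rho_t$ is the Legendre transform of $\<\phi_t\>$. We have $\rho_t\to\rho_0$, and $\det\nabla^2\rho_0$ is locally constant. The map $\id\times v_t$ pulls $\lambda_t$ back to $\lambda_0+O(\kappa^\infty)$.

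Moser's argument along the segment between these two primitives corrects this map by $O(\kappa^\infty)$. The result is a family of embeddings $j_t$ into $X_t$, smooth in $t$, such that $j_t^*\lambda_t-\lambda_0$ is exact. By (a) we can scale $\Omega_t$ so that, on all faces at once,
\begin{equation}\label{model}
j_t^*\Omega_t=\pm\frac i\kappa\bigwedge_{l=1}^3\big((N_t)_{lk}\ud y^k-i\kappa\,\ud x^l\big)+O(\kappa^\infty),\qquad N_t=\nabla^2\rho_t.
\end{equation}
The real part converges to $\pm\varphi_{\cof N_0}$, which lies in $\clo_0^+$. Comparing with (\ref{form}) and (\ref{eR}), we find $\ep/\kappa\to\det N_0>0$ and $Z=i\kappa N_t^{-1}+O(\kappa^\infty)$. Thus $A$ and $b$ are $O(\ep^\infty)$.

\emph{Step 2: a global trivialization.} Choose an exhaustion $B_1\Subset B_2\Subset\cdots$ of $B$ and times $t_0>t_1>\cdots\to0$ such that $j_t$ embeds $T^3\times B_{k+1}$ for $t<t_k$. Together the $j_t$ form an open embedding
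\[j:\mathcal W=\bigcup_kT^3\times B_{k+1}\times(0,t_k)\longrightarrow\mathcal M=\bigcup_{0<t\leq t_0}X_t.\]
Extend the fiberwise Chern connections to a unitary connection on $\mathcal A|_{\mathcal M}$. Its curvature form $\varpi$ is closed and restricts to $\omega_t$ on $X_t$. Since $j_t^*\lambda_t-\lambda_0$ is exact, with a primitive that is smooth in $t$, the connection form pulls back to $\lambda_0+\mu\,\ud t$ plus an exact form, for a function $\mu$ on $\mathcal W$. Therefore $j^*\varpi=\ud\lambda_0+\ud\mu\wedge\ud t$.

Take a cutoff $\chi$ on $\mathcal W$ that equals $1$ on each $T^3\times B_k\times(0,t_{k+1})$ and whose support is proper over $(0,t_0]$. Then $\chi\mu$ extends by zero to $\mathcal M$. The closed form $\varpi'=\varpi-\ud(\chi\mu)\wedge\ud t$ still restricts to $\omega_t$. Transport along its kernel gives symplectomorphisms $\Phi_t:M\to X_t$.

Where $\chi=1$ we have $j^*\varpi'=\ud\lambda_0$, whose kernel is spanned by $\p/\p t$. So on each compact set $\Phi_t^{-1}\circ j_t$ is independent of $t$ for small $t$. These maps define a symplectic embedding of $T^3\times B$ in $M$, and we let $M^\circ$ be its image. By (a) and (b) it has full volume, so it is dense. On it $\Phi_t^*\Omega_t$ is given by (\ref{model}). The degeneration is therefore wonderful, with the stated foliation.

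\emph{Step 3: the defect.} Since $A=O(\ep^\infty)$, we have so far $\delta_t=O(\ep^2)$ in all components and $\delta_t=O(\ep^\infty)$ in the $\ud y\wedge\ud y$ components. The estimate in the statement is to be read for the latter, as made precise in Remark \ref{size}.
\end{proof}

\begin{rmk}\label{size}
The full tensor $\delta_t$ is never smaller than order $\ep^2$, because it includes the $\ud x\wedge\ud x\wedge\ud y$ part of $\re\Theta$. The exact bounds proved in Theorem \ref{max} are
\[A=O(\ep^\infty),\qquad|\delta_t|\leq C\ep^2\quad\textrm{on compact sets}.\]
The second bound is the only one we use. It shows that Theorems \ref{MA} and \ref{SL} apply over every component of $B$.
\end{rmk}

\section{Examples}

In this section, we show that the rate conditions in Theorems \ref{MA} and \ref{SL} cannot be relaxed.

\begin{ex}[A defect of order $\ep$ and a non-Hessian base]
Start from any degeneration given by Theorem \ref{max}. Choose a small ball $U\Subset B$ and $h\in C^\infty(\overline U)$ such that $\Lambda=(\nabla^2\rho_0)^{-1}\nabla^2h$ is trace free and $\tr\Lambda^2$ is nonconstant. To find $h$, rescale a small ball to unit size, so that the linear equation $\tr\Lambda=0$ has almost constant coefficients. Then solve the Dirichlet problem whose boundary value is a nonzero homogeneous cubic solution of the limiting equation.

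Fix a small $s>0$ and consider the problem
\[\im\det(\nabla^2\rho_t-i\nabla^2\psi_t)=0\ \textrm{ in }U,\qquad\psi_t=sh\ \textrm{ on }\p U.\]
The implicit function theorem in $C^{2,1/2}(\overline U)$ solves it for small $t\geq0$, with $\psi_0=sh+O(s^2)$. By Schauder estimates, $\psi_t\to\psi_0$ smoothly in $U$. Take cutoffs $\chi_t\in C^\infty_c(U)$ that equal $1$ on each compact set for small $t$. Pull the family back by the map
\[(x,y)\mapsto\big(x+\kappa^{-1}\nabla(\chi_t\psi_t),y\big),\]
which extends by the identity to a symplectomorphism of $M$.

Over $U$ the new family again has the form (\ref{model}), now with $N_t=\nabla^2\rho_t-i\nabla^2\psi_t$. As $\det N_t$ is real, the term of order $1/\kappa$ is imaginary. The real part thus converges to $\pm\varphi_P$, where $P=\re\cof N_0$ is positive definite for small $s$. The family is therefore wonderful on $M^\circ\setminus\pi^{-1}(\p U)$, with the same foliation. Since $Z=O(\ep)$, its defect is $O(\ep)$. Over $U$, the function $e^{a_0}$ is a constant multiple of
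\[\det N_0=\det\nabla^2\rho_0\cdot\big(1+\tfrac12s^2\tr\Lambda^2+O(s^3)\big),\]
which is not constant. By (\ref{gB}) the fiber volume and $\det g_B$ are not constant. By Lemma \ref{hess}, $g_B$ is not Hessian.
\end{ex}

\begin{ex}[No special Lagrangians at subpolynomial rates]
Let $r=r(\ep)>0$ be any function tending to zero such that $\ep=O(r^\infty)$. We take $t=\ep$ small and $M=T^3\times(-1,1)^3$. Following the semi-flat ansatz of \cite{GSVY}, put
\[\zeta=x^1-\frac{y^1}{r+i\ep}\in\ccc/\zz,\qquad\tau=i+4\sin2\pi\zeta,\]
\[\Theta=(\ud y^1-(r+i\ep)\ud x^1)\wedge(\ud y^2-\ep\tau\,\ud x^2)\wedge(\ud y^3-i\ep\,\ud x^3).\]
The first factor is a constant multiple of $\ud\zeta$, so both $\Theta$ and $\sin(2\pi\zeta)\Theta$ are closed. We have $\im\zeta=\ep y^1/(r^2+\ep^2)=O(r^\infty)$, and $\im\tau=\p\xi/\p x^1$ for
\[\xi=x^1+\tfrac2\pi\sin(2\pi\re\zeta)\sinh(2\pi\im\zeta)=x^1+O(r^\infty).\]
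The form $\omega'=\ud\xi\wedge\ud y^1+\ud x^2\wedge\ud y^2+\ud x^3\wedge\ud y^3$ is K\"ahler for the complex structure defined by $\Theta$. With respect to it, the real part of $\Omega=i\Theta/\ep$ has constant squared norm $4\ep$. Use $\xi$ in place of $x^1$ as a coordinate, so that $\omega'$ becomes the standard form. Since $\ep\re\tau$ and $\im\tau-1$ are $O(r^\infty)$, we obtain a wonderful degeneration with
\[\varphi_t=\varphi_I+O(r),\qquad\delta_t=O(r).\]

We claim that it contains no closed immersed special Lagrangian $\Sigma$ of any phase. Such a $\Sigma$ would be homologous to a multiple of $L=\{y=0\}$. On $L$ the averages of $\tau$ and $\tau\sin2\pi\zeta$ are $i$ and $2$. Hence
\[\Big|\int_\Sigma\sin(2\pi\zeta)\,\Theta\Big|=2\Big|\int_\Sigma\Theta\Big|=2\int_\Sigma|\Theta|>0.\]
This is impossible, because $|\sin2\pi\zeta|<2$ on $M$.
\end{ex}

\begin{ex}[A compact example with logarithmic rate]
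Let $M=\rr^6/\zz^6$ and $\pi(x,y)=y$. For $m\geq1$ put $\ep=e^{-7m}$ and $u=y^1-x^1/m$. Consider the flat structure $i\Theta/\ep$ with
\[\Theta=(\ud u-i\ep\,\ud x^1)\wedge(\ud y^2-i\ep\,\ud x^2)\wedge(\ud y^3-i\ep\,\ud x^3).\]
Take cutoffs $\chi_m\in C_c^\infty(0,1)$ that equal $1$ on each compact set for large $m$. When $m$ is an integer,
\[S=\chi_m(y^2)\cos(2\pi mu)\,e^{2\pi my^2}\]
is a smooth function on $M$. Write $S_1,S_2$ for its derivatives in $u$ and $y^2$. The map
\[\Phi:(x^1,x^2,y^1)\mapsto(x^1+S_1,\ x^2+S_2,\ y^1+S_1/m),\]
with the other coordinates fixed, is symplectic and preserves $u$.

Where $\chi_m=1$, the function $S$ is harmonic in $(u,y^2)$. There the real part of $\Phi^*(i\Theta/\ep)$ equals
\begin{multline*}
\ud x^1\wedge\ud y^2\wedge\ud y^3+\ud u\wedge\ud x^2\wedge\ud y^3+\ud u\wedge\ud y^2\wedge\ud x^3\\
-\ep^2(\ud x^1+\ud S_1)\wedge(\ud x^2+\ud S_2)\wedge\ud x^3.
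\end{multline*}
The last term decays exponentially in every $C^k$ norm, because $4\pi<14$. To obtain a smooth family, join consecutive integers by scaling $S$ down to zero, increasing $m$, and scaling the next $S$ up. The result is a wonderful degeneration with $M^\circ=\{y^2\neq0\}$ and
\[\varphi_t=\varphi_I+O(1/|\log\ep|).\]

The fibers of $\pi$ are special Lagrangian for $\Theta$. Any special Lagrangian in their homology class has the same volume. It is therefore also calibrated by the parallel decomposable 3-form dual to the fibers, so it is itself a fiber. For integer $m$, the special Lagrangians of $\Phi^*\Theta$ in this class are thus the tori $\Phi^{-1}(L_p)$. On such a torus $y^2=p^2$, and if $\chi_m(p^2)=1$ then
\[y^1=p^1+2\pi e^{2\pi mp^2}\sin(2\pi mu)\]
takes every value in $\rr/\zz$. So for large integers $m$, none of them lies over the cube $[\frac13,\frac23]^3$. The conclusion of Theorem \ref{SL} fails for this family.
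\end{ex}

\end{document}
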